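# Sharp multiplier and maximal theorems for h-harmonic expansions with an arbitrary reflection group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Xu proved a multiplier theorem and a maximal theorem for h-harmonic expansions on the sphere. For every finite reflection group we determine the exact number of differences needed in their multiplier theorem. We also prove a Hörmander-type theorem that is sharp in a range of $p$ which can exceed the Stein–Tomas range. We determine the critical Cesàro index, the $L^2\to L^q$ growth of the harmonic projections, and the exact $L^p$ range of the spherical maximal function. The proofs replace the group locally by a stabiliser and need no formula for the intertwining operator.

## 1. Introduction

Let $d\ge2$. Let $\mathcal R\subset\mathbb R^{d+1}$ be a root system of unit vectors, not necessarily spanning, with reflections $\sigma_v$, group $G$, and a $G$-invariant multiplicity $\kappa\ge0$. Put
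$$h(x)=\prod_{v\in\mathcal R_+}|\langle x,v\rangle|^{\kappa_v},\qquad \gamma=\sum_{v\in\mathcal R_+}\kappa_v,\qquad \lambda=\gamma+\frac{d-1}2 .$$
Norms refer to the probability measure $\mu$ on $S^d$ proportional to $h^2d\omega$. Let $P_n$ be the projection onto the space $\mathcal H_n$ of h-harmonics of degree $n$. Write $T_m=\sum_n m(n)P_n$, and let $S_n^\delta$ denote the Cesàro means. The generalized translation and its maximal function are
$$\tau_\theta=\sum_n c_n(\theta)P_n,\qquad c_n(\theta)=\frac{C_n^\lambda(\cos\theta)}{C_n^\lambda(1)},\qquad \tau_*f=\sup_{0<\theta<\pi}|\tau_\theta f| .$$
The supremum is taken in the lattice sense, or equivalently over $\theta\in\pi\mathbb Q$.

The results depend on two local dimensions. For $j=1,2$ let
$$\gamma_j=\max_{\dim W=j}\ \sum_{v\in\mathcal R_+,\ v\perp W}\kappa_v,$$
where $W$ runs over linear subspaces, and set
$$D=d+2\gamma_1,\qquad E=d+2\gamma_2,\qquad e(t)=\max\Big\{Dt-\frac12,\ \frac{E-1}2\,t\Big\},\qquad t_*=\frac1{2D-E+1}.$$
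Then $E\le D\le2\lambda+1$, and $e(t)=Dt-\frac12$ exactly when $t\ge t_*$.

### Previous results

Dai and Xu [DX1] proved that $T_m$ is bounded on $L^p$, $1<p<\infty$, if
$$\sup_n|m(n)|+\sup_{j\ge0}2^{j(k-1)}\sum_{n=2^j}^{2^{j+1}}|\Delta^km(n)|\le1\tag{$M_k$}$$
for an integer $k\ge\lambda+1$. They also proved weak type $(1,1)$ for $\mathcal M_\kappa f$, the supremum over $\theta$ of the averages of $\tau_\varphi|f|$ on $0<\varphi<\theta$ with weight $\sin^{2\lambda}\varphi$.

More is known for $G=\mathbb Z_2^{d+1}$, where the intertwining operator is explicit and $(D-1)/2=\lambda-\min\kappa_i$.

- Li and Xu [LX] showed that the critical Cesàro index is $(D-1)/2$.
- Dai, Wang and Ye [DWY] lowered the multiplier condition to $k\ge(D+1)/2$.
- Dai and Xu [DX2], extending Sogge [So], obtained sharp Cesàro and projection estimates for $t=|1/p-1/2|\ge1/(D+1)$. For smaller $t$ they proved the projection bound $n^{(D-1)t/2}$ and expected it to be sharp.

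For general groups, the best results I know of are $k\ge\lambda+1$ and Cesàro summability for $\delta>\lambda$ [X1]. For symmetric groups there is an improvement at the coordinate vectors [X2].

The abstract theory [DOS, COSY] uses $L^\infty$-Sobolev conditions unless spectral cluster estimates are supplied, and proving these is our main task. For the Dunkl transform on Euclidean space, see [CLWW] for the Hörmander theorem, whose threshold involves the full sum $\gamma$, and [J] for spherical maximal functions.

### New results

Fix a smooth $\zeta$ with $0\le\zeta\le1$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\eta(\xi)=\zeta(\xi)-\zeta(2\xi)$ and
$$\|m\|_{(s)}=|m(0)|+\sup_{j\in\mathbb Z}\|\eta\,m(2^j\cdot)\|_{H^s(\mathbb R)} .$$

**Theorem 1.** Let $G$ and $\kappa\ge0$ be arbitrary, and let $t=|1/p-1/2|$.

(a) If $1<p<\infty$ and $s>e(t)+\frac12$, then $\|T_m\|_{p\to p}\lesssim\|m\|_{(s)}$. For $t\ge t_*$ the threshold equals $Dt$, and the estimate fails for every $s<Dt$. If $\|m\|_{(s)}<\infty$ for some $s>D/2$, then $T_m$ is of weak type $(1,1)$.

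(b) If $1<p<\infty$ and $k>e(t)+1$, then $(M_k)$ implies $\|T_m\|_{p\to p}\lesssim1$. For $t\ge t_*$ this condition on $k$ is necessary. In particular, **$(M_k)$ suffices for all $1<p<\infty$ if and only if $k\ge(D+1)/2$.**

(c) Let $1\le p\le\infty$ and $\delta>0$. The $S_n^\delta$ are uniformly bounded on $L^p$ if $\delta>e(t)$, and are not if $\delta\le Dt-\frac12$. So the critical index is $(D-1)/2$.

**Theorem 2.** Assume $\lambda>1/2$, which excludes only the unweighted $S^2$. For $1<p\le\infty$, the operator $\tau_*$ is bounded on $L^p$ if and only if
$$p>p_0:=\frac{d+2\gamma_1}{d-1+\gamma+\gamma_1}.$$
It is of weak type $(1,1)$ if $\gamma-\gamma_1>1$, and is not if $\gamma-\gamma_1<1$.

Since $\mathcal M_\kappa f\le\tau_*|f|$, the maximal theorem of [DX1] holds without any averaging when $\gamma-\gamma_1>1$.

**Theorem 3.** Let $2\le q\le\infty$ and $t=\frac12-\frac1q$. If $t\ne t_*$, then $\|P_n\|_{2\to q}\sim n^{e(t)}$ for $n\ge1$. If $t=t_*$, the same holds with $L^{q,\infty}$ in place of $L^q$.

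**Examples.**

- For the root system $E_8$ on $S^7$ with $\kappa\equiv1$, the condition $k\ge124$ of [DX1] becomes the optimal $k\ge67$.
- For $\mathbb Z_2^{d+1}$ with at most one $\kappa_i=0$, we have $E<D$ and so $t_*<1/(D+1)$. Theorem 1 then enlarges the sharp range of [DX2], and Theorem 3 disproves the expectation stated there.
- For the symmetric group $S_N$ acting on $\mathbb R^N$, the critical index is $\lambda$, because $G$ fixes a point of the sphere. The value $\lambda-(N-1)\kappa$ conjectured in [X2] is instead correct for the action on $\{\sum x_i=0\}$, $N\geq4$, with $\lambda$ computed there.

I do not claim sharpness of Theorem 1 for $t<t_*$. For $\kappa=0$ that question contains the Bochner–Riesz problem. The weak type $(1,1)$ of $\tau_*$ when $\gamma-\gamma_1=1$ is also left open.

**Method and credit.** The new step is Section 4. Near a point $z$, the h-Laplacian differs from that of the stabiliser of $z$ by lower-order terms. A decomposition into annuli about $z$ then lowers the relevant dimension from $D$ to $E$.

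The other tools are adaptations of known ones: localisation of quasimodes [KTZ], Bourgain's summation trick, the passage from cluster bounds to multipliers [So, COSY], the Calderón–Zygmund argument of [BK], the $L^2$ method for maximal functions [St, RdF], and transplantation [KST].

## 2. Standard facts

Implicit constants depend only on $d,\mathcal R,\kappa$, the exponents and fixed cutoffs. For h-harmonics see [DuX], and for Gegenbauer polynomials see [Sz].

**Geometry.** Let $c(x,r)$ be the cap of geodesic radius $r$. Put
$$V(x,r)=\mu(c(x,r)),\qquad d_G(x,y)=\min_{g\in G}\operatorname{dist}(gx,y),\qquad B(x,r)=\bigcup_{g\in G}c(gx,r).$$
For $r\le\pi$ one has $V(x,r)\sim r^d\prod_{v\in\mathcal R_+}(|\langle x,v\rangle|+r)^{2\kappa_v}$ [D]. By compactness there is $\varepsilon>0$ such that, for each $x$, the roots with $|\langle x,v\rangle|<\varepsilon$ do not span $\mathbb R^{d+1}$. Hence
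$$V(x,r')\lesssim(r'/r)^DV(x,r)\qquad(r\le r').\tag{1}$$

**The operator.** Put $\nu_n=n+\lambda$. The operator
$$Lf=\lambda^2f-\Delta_{S^d}f-\sum_{v\in\mathcal R_+}\kappa_v\Big(\frac{2\langle\nabla f,v\rangle}{\langle x,v\rangle}-\frac{f-f\circ\sigma_v}{\langle x,v\rangle^2}\Big)\tag{2}$$
acts on $\mathcal H_n$ as $\nu_n^2$. Here $\nabla$ is the spherical gradient. Let $A=\sqrt L$. For smooth $f$, integration by parts gives
$$\langle Lf,f\rangle=\lambda^2\|f\|_2^2+\|\nabla f\|_2^2+\frac12\sum_{v\in\mathcal R_+}\kappa_v\int\frac{|f-f\circ\sigma_v|^2}{\langle x,v\rangle^2}\,d\mu.\tag{3}$$

Polynomials $f$ of degree at most $n$, $n\geq1$, satisfy
$$|f(x)|^2\lesssim V(x,1/n)^{-1}\|f\|_2^2,\qquad\text{that is,}\qquad \sum_{l\le n}P_l(x,x)\lesssim V(x,1/n)^{-1}.\tag{4}$$
This holds for all doubling weights [D], and here it has a short proof. The cap $c(x,1/n)$ contains a cap $c(y,\varepsilon/n)$ on which $h^2\sim n^dV(x,1/n)$. Infinitesimal plane rotations $X$ preserve degrees, so $\|Xf\|_2\le\nu_n\|f\|_2$ by (3). Sobolev's inequality on the small cap gives $|X^kf(y)|\lesssim\nu_n^kV(x,1/n)^{-1/2}\|f\|_2$ for all $k$. Now sum the Taylor series along the geodesic from $y$ to $x$.

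**Convolution.** Let $dw$ be the probability measure on $[0,\pi]$ proportional to $\sin^{2\lambda}\theta\,d\theta$. We have $|c_n|\le1$ and
$$|c_n(\theta)|+\frac{|c_n'(\theta)|}{1+n}\lesssim(1+n\sin\theta)^{-\lambda},\qquad\int c_n^2\,dw\sim(1+n)^{-2\lambda}.\tag{5}$$
By [R], the intertwining operator at $y$ is integration against a probability measure $\pi_y$ on the convex hull of $Gy$. For continuous $k$, the Funk–Hecke formula says that the operator with kernel $\int k(\langle x,\xi\rangle)\,d\pi_y(\xi)$ acts on $\mathcal H_n$ as the scalar $\int k(\cos\theta)c_n(\theta)\,dw$. We call this operator convolution with $k$. In particular, $P_n$ is convolution with $Z_n$, where $Z_n(\cos\theta)=c_n(\theta)/\int c_n^2\,dw$.

The $S_n^\delta$ with $\delta>\lambda$ are uniformly bounded on every $L^p$ [X1]. Summation by parts gives
$$\|T_{\zeta(\cdot/R)}\|_{p\to p}+\|T_{\eta(\cdot/R)}\|_{p\to p}\lesssim1\qquad(R\ge1,\ 1\le p\le\infty).\tag{6}$$

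**Finite propagation.** Say that an operator has *reach* $r$ if it enlarges supports by at most $r$ in $d_G$. On the support of $\pi_y$ we have $\langle x,\xi\rangle\le\cos d_G(x,y)$. So convolution with $k$ has reach $r$ if $k(\cos\theta)=0$ for $\theta>r$. Letting $k$ concentrate at a point shows that $\tau_\theta$ has reach $\theta$ and is a positive contraction on every $L^p$.

If $F$ is an even Schwartz function with $\operatorname{supp}\widehat F\subset[-r,r]$, then $F(A)$ has reach $r$. Indeed, it is convolution with $k=\sum F(\nu_n)Z_n$. Let $U(s,\theta)$ solve
$$U_{ss}=U_{\theta\theta}+2\lambda\cot\theta\,U_\theta-\lambda^2U,\qquad U(0,\cdot)\in C_c^\infty(r,\pi),\qquad U_s(0,\cdot)=0 .$$
Its energy on $[0,r-s]$ is nonincreasing, so $U(s,0)=0$ for $|s|\le r$. Therefore $\int k\,U(0,\cdot)\,dw=\frac1{2\pi}\int\widehat F(s)U(s,0)\,ds=0$.

Fix a real even Schwartz function $\Phi$ with $\operatorname{supp}\widehat\Phi\subset[-1,1]$, $\Phi(0)=1$, and $\Phi\ge\frac12$ on $[0,2+\lambda]$. Cauchy–Schwarz, (1) and (4) give, for $r\le1$, the kernel bound
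$$|\Phi(rA)(x,y)|\lesssim V(x,r)^{-1}\mathbf 1_{\{d_G(x,y)\le r\}}.\tag{7}$$
The same holds for $\tau_\theta\Phi(rA)$ when $\theta\le2r$, with $3r$ in the indicator.

**Weak norms.** For $0\le t\le\frac12$ put
$$[u]_t=\sup_\Omega\ \mu(\Omega)^{-1/2-t}\int_\Omega|u|\,d\mu .$$
This is a norm, equivalent to that of $L^{q,\infty}$ with $\frac1q=\frac12-t$, and $[u]_t\le\|u\|_q$. If $t=(1-\vartheta)t_1+\vartheta t_2$ with $t_1\ne t_2$ and $0<\vartheta<1$, then
$$\|u\|_q\lesssim[u]_{t_1}^{1-\vartheta}[u]_{t_2}^\vartheta.\tag{8}$$

## 3. Two estimates for a single h-harmonic

Both lemmas will be applied to stabilisers.

**Lemma 1.** Let $t_0=1/(2\lambda+2)$. For $Y\in\mathcal H_n$ we have $[Y]_{t_0}\lesssim(1+n)^{\lambda t_0}\|Y\|_2$.

*Proof.* Let $n\ge1$ and $\vartheta>0$. By (5), $|Z_n(\cos\theta)|\lesssim(n/\sin\theta)^\lambda$. Use a continuous cutoff to write $Z_n=k_1+k_2$, with $k_1$ supported where $\sin\theta\le2\vartheta$ and $k_2$ where $\sin\theta\ge\vartheta$.

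By (5), convolution with $k_1$ has eigenvalues $O(\vartheta)$ on $\mathcal H_l$ for $l\ge n/2$. Convolution with $k_2$ has kernel $O((n/\vartheta)^\lambda)$. So for $|f|\le\mathbf 1_\Omega$, using (6),
$$\|P_nf\|_2^2=\langle P_nT_{\eta(\cdot/n)}f,f\rangle\lesssim\vartheta\,\mu(\Omega)+(n/\vartheta)^\lambda\mu(\Omega)^2 .$$
Take $\vartheta=(n^\lambda\mu(\Omega))^{2t_0}$ and use $|\langle Y,f\rangle|\le\|Y\|_2\|P_nf\|_2$. ∎

**Lemma 2.** Suppose $G$ fixes $z\in S^d$. Then $\int_{c(z,\rho)}|Y|^2d\mu\lesssim\rho\|Y\|_2^2$ for $Y\in\mathcal H_n$ and $0<\rho\le1$, uniformly in $n$.

*Proof.* Write $x=z\cos\theta+y\sin\theta$ with $y\in S^{d-1}\subset z^\perp$. The space $\mathcal H_n$ has the basis $\sin^l\theta\,C_{n-l}^{\lambda+l}(\cos\theta)Y_{l,i}(y)$, $0\le l\le n$, where the $Y_{l,i}$ are orthonormal h-harmonics of degree $l$ on $S^{d-1}$. This basis is orthogonal on every cap about $z$.

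So it suffices to prove $\int_0^\rho f^2\lesssim\rho$, where $f$ is the multiple of $\sin^a\theta\,C_{n-l}^a(\cos\theta)$, $a=\lambda+l$, with $\int_0^\pi f^2d\theta=1$. If $l=0$, then $|f|\lesssim1$ by (5).

If $l\ge1$, then $a\ge\frac32$ and
$$f''+(\nu_n^2-U)f=0,\qquad U=\frac{a(a-1)}{\sin^2\theta},\qquad\int_0^\pi(f'^2+Uf^2)=\nu_n^2 .$$
The function $I=f'^2+(\nu_n^2-U)f^2$ satisfies $I(0+)=0$ and $I'=2\cot\theta\,Uf^2\ge0$ on $(0,\pi/2)$. Hence $I(1)\lesssim\int_1^{\pi/2}I\lesssim\nu_n^2$, and
$$\nu_n^2\int_0^\rho f^2\le\int_0^\rho I+\int_0^\rho Uf^2\le\big(\rho+\tfrac12\tan\rho\big)I(1)\lesssim\rho\,\nu_n^2 .\qquad∎$$

## 4. Localisation to stabilisers

For $z\in S^d$, the roots orthogonal to $z$ form a root system $\mathcal R_z$. Let $G_z,\mu_z,L_z,\lambda_z$ be the associated objects on $S^d$. Only finitely many such systems occur, and $2\lambda_z+1\le D$.

Call $c(z,r)$ *good* if $r\le1$ and $|\langle z,v\rangle|\ge4r$ for all roots $v\notin\mathcal R_z$.

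**Lemma 3.** There is $K\geq1$ such that every cap of radius $r\le1/K$ lies in a good cap of radius $r'\in[r,Kr]$.

*Proof.* There is $C_0$ such that, for every set $S$ of roots, the Euclidean distance from $z$ to $S^\perp$ is at most $C_0\max_{v\in S}|\langle z,v\rangle|$.

Suppose $c(z,r')$ is not good and $r'\le(1+8C_0)^{-1}$. Pick $v$ with $0<|\langle z,v\rangle|<4r'$. Then there is $z'\in S^d$ orthogonal to $\mathcal R_z\cup\{v\}$ with $\operatorname{dist}(z,z')\le8C_0r'$. Replace the cap by $c(z',(1+8C_0)r')$.

Each replacement strictly enlarges $\mathcal R_z$, so $K=(1+8C_0)^{|\mathcal R_+|+1}$ works. ∎

**Lemma 4.** Let $c(z,r)$ be good, let $R\ge1/r$, and let $u$ be smooth. Put
$$Q=\|u\|_{L^2(B(z,3r))}+\frac rR\,\|(L-R^2)u\|_2 .$$
Then
$$[u\mathbf 1_{c(z,r)}]_t\lesssim V(z,r)^{-t}(Rr)^{\lambda_zt}\,Q\qquad\Big(0\le t\le\frac1{2\lambda_z+2}\Big),\tag{9}$$
$$\|u\|_{L^2(B(z,\rho))}\lesssim(\rho/r)^{1/2}\,Q\qquad(0<\rho\le3r).\tag{10}$$

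*Proof.* Take a smooth $G$-invariant $\chi$ supported in $B(z,3r)$, with $\chi\ge1$ on $c(z,2r)$ and $|\chi|+r|\nabla\chi|\lesssim1$. The polarised form of (3) gives
$$\operatorname{Re}\langle Lu,\chi^2u\rangle\ge\|\chi\nabla u\|_2^2-2\|\chi\nabla u\|_2\|u\nabla\chi\|_2 .$$
The left side is $O(R^2Q^2)$. Hence $\|\nabla u\|_{L^2(c(z,2r))}\lesssim RQ$.

Let $\theta=\operatorname{dist}(\cdot,z)$ and $\phi=\zeta(\theta/r)$. Since $\phi$ is $G_z$-invariant,
$$L_z(\phi u)=\phi L_zu-2\langle\nabla\phi,\nabla u\rangle-(\phi_{\theta\theta}+2\lambda_z\cot\theta\,\phi_\theta)\,u.\tag{11}$$
On $c(z,2r)$ the roots outside $\mathcal R_z$ satisfy $|\langle x,v\rangle|\ge2r$. There (2) gives
$$|(L-L_z)u(x)|\lesssim r^{-1}|\nabla u(x)|+r^{-2}\sum_{g\in G}|u(gx)| .$$
On the same cap, $d\mu\sim H\,d\mu_z$ with $H=V(z,r)r^{-2\lambda_z-1}$. Consequently
$$\|\phi u\|_{L^2(\mu_z)}+\frac rR\|(L_z-R^2)(\phi u)\|_{L^2(\mu_z)}\lesssim H^{-1/2}Q .$$

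Expand $\phi u=\sum Y_n$ in the h-harmonics of $\mathcal R_z$. The last inequality yields
$$\sum_n(1+r|n+\lambda_z-R|)^2\|Y_n\|^2_{L^2(\mu_z)}\lesssim H^{-1}Q^2 .$$
For $0\le a<\frac12$ and $Rr\geq1$ we have $\sum_n(1+n)^{2a}(1+r|n+\lambda_z-R|)^{-2}\lesssim R^{2a}/r$. By Cauchy–Schwarz,
$$\sum_n(1+n)^a\|Y_n\|_{L^2(\mu_z)}\lesssim R^ar^{-1/2}H^{-1/2}Q.\tag{12}$$

Let $t_0=1/(2\lambda_z+2)$. Lemma 1 for $\mathcal R_z$, together with (12) for $a=\lambda_zt_0$, gives
$$[u\mathbf 1_{c(z,r)}]_{t_0}\lesssim H^{-t_0}R^{\lambda_zt_0}r^{-1/2}Q=V(z,r)^{-t_0}(Rr)^{\lambda_zt_0}Q .$$
The case $t=0$ of (9) is trivial, and the other cases follow by taking geometric means.

For $\rho\le r$, (10) follows from Lemma 2 for $\mathcal R_z$ and (12) with $a=0$, applied at each point of $Gz$. For $\rho>r$ it is trivial. ∎

**Proposition 5 (local cluster estimate).** Let $0<r\le1$ and $R\ge1/r$. Let $u\in\bigoplus_{|\nu_n-R|\le1/r}\mathcal H_n$ with $\|u\|_2\le1$. For $2\le q\le\infty$, $t=\frac12-\frac1q\ne t_*$, and every $x$,
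$$\|u\|_{L^q(c(x,r))}\lesssim V(x,r)^{-t}(Rr)^{e(t)} .$$
For $t=t_*$ this holds in $L^{q,\infty}$, and it holds in $L^q$ with $e(t_*)$ replaced by any larger number.

*Proof.* **Step 1: the weak bound at $t_*$.** We may assume $r\le1/K$. Otherwise, either $R<K$ and $u$ lies in a fixed finite-dimensional space, or we cover $S^d$ by boundedly many caps of radius $1/K$.

By Lemma 3 and (1), we may then replace $c(x,r)$ by a larger good cap of comparable radius, which we call $c(z,r)$. We retain $Rr\ge1$ and $\|(L-R^2)u\|_2\lesssim R/r$, so $Q\lesssim1$. For $\Omega\subset c(z,r)$ we must show
$$\int_\Omega|u|\,d\mu\lesssim\mu(\Omega)^{1/2}\Theta^{t_*},\qquad\text{where }\ \Theta=\frac{\mu(\Omega)}{V(z,r)}(Rr)^{(E-1)/2}.\tag{13}$$
If $D=E$, this follows from (9). So assume $D>E$, which means $t_*<1/(E+1)$.

Let $\rho_0$ be the largest of the numbers $2^{-i}r$, $i\ge0$, that is less than $8K/R$. Then $1\le R\rho_0<8K$. Split $c(z,r)$ into $c(z,\rho_0)$ and the annuli $\Gamma_\rho=c(z,\rho)\setminus c(z,\rho/2)$, where $\rho=2^{-i}r>\rho_0$.

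Cover $\Gamma_\rho$ by boundedly many caps of radius $\rho/(8K)$ centred in $\Gamma_\rho$. Each lies in a good cap $c(z',\rho')$ with $1/R\le\rho/(8K)\le\rho'\le\rho/8$. Thus
$$3\rho/8\le\operatorname{dist}(z,z')\le9\rho/8 .$$
Since $c(z,r)$ is good, every root orthogonal to $z'$ is also orthogonal to $z$. It is therefore orthogonal to the plane spanned by $z$ and $z'$, and so
$$2\lambda_{z'}+1\le E .$$

By (10), the quantity $Q$ attached to $c(z',\rho')$ is $\lesssim(\rho/r)^{1/2}$. By (1), $V(z',\rho')\gtrsim(\rho/r)^DV(z,r)$. Now apply (9) on these caps. With $b=\rho/r$ and $0\le t\le1/(E+1)$,
$$\int_{\Omega\cap\Gamma_\rho}|u|\,d\mu\lesssim\mu(\Omega)^{1/2}\,\Theta^t\,b^{\frac12-t(D-\frac{E-1}2)}=\mu(\Omega)^{1/2}\,\Theta^{t_*}\big(b\,\Theta^{-2t_*}\big)^{(1-t/t_*)/2}.$$
Use $t=0$ when $b\le\Theta^{2t_*}$, and $t=1/(E+1)$ otherwise. Both sums over the dyadic values of $b$ are geometric, and they give the bound in (13).

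The central cap $c(z,\rho_0)$ is good, with $R\rho_0\sim1$ and $Q\lesssim(\rho_0/r)^{1/2}$. Since $t_*\le1/(D+1)$, (9) applies to it with $t=t_*$ and gives the same bound. This proves (13).

**Step 2: $q=\infty$.** Return to the original $r$. Write $u=\Phi(A/R)\tilde u$, where $\tilde u$ has the same spectrum as $u$ and $\|\tilde u\|_2\le2$. By (7), Step 1 and (1),
$$|u(y)|\lesssim V(y,1/R)^{-\frac12+t_*}V(y,r)^{-t_*}(Rr)^{Dt_*-\frac12}\lesssim V(y,r)^{-\frac12}(Rr)^{\frac{D-1}2}.$$

**Step 3: interpolation.** The case $t=0$ is trivial, and $e$ is affine on $[0,t_*]$ and on $[t_*,\frac12]$. So (8) gives every $t\ne t_*$. Hölder's inequality between exponents close to $t_*$ gives the last claim. ∎

Taking $r=1$ proves the upper bounds in Theorem 3.

## 5. Theorem 1: sufficiency

By duality we may take $1\le p\le2$, so $t=\frac1p-\frac12$. Let $S$ be a sublinear operator and $r\le1$. If $S$ has reach $O(r)$, or if $r=1$, then
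$$\|S\|_{p\to p}\lesssim\sup_xV(x,r)^t\,\|S\mathbf 1_{c(x,r)}\|_{p\to2}.\tag{14}$$
To see this, partition $S^d$ into pieces lying in caps of radius $r$ with $r$-separated centres. Then use Hölder's inequality and the bounded overlap of the enlarged orbits of the caps.

**Lemma 6.** Let $\beta>e(t)$, $a\ge1$ and $R>0$. If $F$ is an even Schwartz function with $\operatorname{supp}\widehat F\subset[-a,a]$, then
$$\|F(A/R)\|_{p\to p}\lesssim a^{\beta+1/2}\,\big\|(1+|\xi|)^\beta(|F|+a^{-1}|F'|)\big\|_{L^2(\mathbb R)} .$$

*Proof.* Let $r=\min(1,a/R)$ and $I_k=[\frac{k-1}{rR},\frac k{rR})$ for $k\ge1$. By Proposition 5 and duality,
$$\|\mathbf 1_{I_k}(A/R)\mathbf 1_{c(x,r)}\|_{p\to2}\lesssim V(x,r)^{-t}k^\beta .$$
Orthogonality and (14) give $\|F(A/R)\|_{p\to p}^2\lesssim\sum_kk^{2\beta}\sup_{I_k}|F|^2$.

On $I_k$ we have $k\le1+a\xi$. Since $|I_k|\ge1/a$, we also have $\sup_{I_k}|F|^2\lesssim\int_{I_k}(a|F|^2+a^{-1}|F'|^2)$. The lemma follows. ∎

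Put $\psi(\xi)=\xi^2\Phi(\xi)$, $\psi_j=\psi(2^{-j}A)$ and $\Phi_k=\Phi(2^{-k}A)$. By Lemma 6 these operators are uniformly bounded on $L^p$. Moreover,
$$\|\psi_j(I-\Phi_k)\|_{p\to p}\lesssim\min(1,2^{j-k}),\qquad\Big\|\sum_j\psi_jg_j\Big\|_p\lesssim\Big(\sum_j\|g_j\|_p^p\Big)^{1/p}.\tag{15}$$
For $j<k$, the first bound is Lemma 6 applied to $\psi(\xi)(1-\Phi(2^{j-k}\xi))$. The second follows by interpolating between $p=1$ and $p=2$.

**Lemma 7.** Let $1\le p<2$, let $f$ be bounded with $\|f\|_p=1$, and let $\alpha$ exceed a suitable constant. Then $f=g+\sum_{k\ge0}(I-\Phi_k)b_k$ in $L^2$, where
$$\|g\|_2^2\lesssim\alpha^{2-p},\qquad\sum_k\|b_k\|_p^p\le1 .$$
The set $X=\bigcup_k\{x:d_G(x,\operatorname{supp}b_k)\le4\cdot2^{-k}\}$ has measure $\lesssim\alpha^{-p}$.

*Proof.* Apply the Calderón–Zygmund decomposition for the doubling measure $\mu$ to $|f|^p$. It gives disjoint sets $\Omega_i\subset c(x_i,2^{-k_i})$ such that the doubled caps have bounded overlap, $|f|\lesssim\alpha$ outside $\bigcup\Omega_i$, and
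$$\int_{\Omega_i}|f|^pd\mu\lesssim\alpha^pV(x_i,2^{-k_i}),\qquad\sum_iV(x_i,2^{-k_i})\lesssim\alpha^{-p}.$$
Put $b_k=\sum_{k_i=k}f\mathbf 1_{\Omega_i}$. By (7), $|\Phi_{k_i}(f\mathbf 1_{\Omega_i})|\lesssim\alpha\mathbf 1_{B(x_i,2^{1-k_i})}$. So $g=f-\sum b_k+\sum\Phi_kb_k$ satisfies the stated bound. ∎

**Proof of (a).** Let $1\le p<2$ and $\|m\|_{(s)}\le1$. Choose $\beta>e(t)$ with $\epsilon=s-\beta-\frac12>0$. For $j\ge0$ define an even function $F_j$, supported in $\frac12\le|\xi|\le2+\lambda$, by
$$\psi(\xi)^2F_j(\xi)=\eta(\xi-2^{-j}\lambda)\,m(2^j\xi-\lambda)\qquad(\xi>0).$$
Then $\|F_j\|_{H^s}\lesssim\|\eta\,m(2^j\cdot)\|_{H^s}$.

Take a Littlewood–Paley decomposition $F_j=\sum_{l\ge0}F_{j,l}$ into even functions with $\operatorname{supp}\widehat{F_{j,l}}\subset[-2^l,2^l]$. For $F=F_{j,l}$ and $a=2^l$, the $L^2$ norm in Lemma 6 is $\lesssim2^{-ls}\|F_j\|_{H^s}$. This follows from Plancherel's theorem for $|\xi|\le4+2\lambda$, and from the rapid decay of the Littlewood–Paley kernels elsewhere. Thus $U_{j,l}=F_{j,l}(2^{-j}A)$ has reach $2^{l-j}$, and
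$$\|U_{j,l}\|_{p\to p}\lesssim2^{-\epsilon l}\|F_j\|_{H^s},\qquad\|T_{\eta(2^{-j}\cdot)m}\|_{p\to p}\lesssim\|\eta\,m(2^j\cdot)\|_{H^s}.\tag{16}$$

We have $T:=T_m-m(0)P_0=\sum_{j,l}\psi_jU_{j,l}\psi_j$. The series of symbols converges absolutely and boundedly, so $T$ is bounded on $L^2$.

We prove weak type $(p,p)$. Small $\alpha$ are trivial because $\mu$ is finite, so apply Lemma 7. Chebyshev's inequality handles $Tg$. If $j\ge k+l$, then $\psi_jU_{j,l}\psi_j(I-\Phi_k)b_k$ vanishes outside $X$. In the remaining terms write $j=k+i$ with $i<l$. By (15) and (16),
$$\|T(f-g)\|_{L^p(X^c)}\le\sum_{l\ge0}\sum_{i<l}\Big\|\sum_{k\geq\max(0,-i)}\psi_{k+i}U_{k+i,l}\psi_{k+i}(I-\Phi_k)b_k\Big\|_p\lesssim\sum_{l\ge0}\sum_{i<l}2^{-\epsilon l}\min(1,2^i)\lesssim1 .$$
To justify the rearrangement, take finitely many $k$ and then use Fatou's lemma.

Hence $T_m$ is of weak type $(p,p)$. For $p=1$ the hypothesis is $s>D/2$. For $1<p<2$, apply this result with a slightly smaller $p$ and interpolate with $L^2$.

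**Proof of (b).** We extend a sequence satisfying $(M_k)$ to a function with $\|m\|_{(s)}\lesssim1$ for every $s<k-\frac12$. Then (a) applies.

Let $g(y)=(1-\zeta(2y))\binom{y-1}{k-1}$. On the integers, $\Delta^kg$ is the unit mass at $0$. So for large $R=2^j$ and integers $n\in[R/2,2R]$,
$$m(n)=P(n)+\sum_{R/2\le l\le2R}\Delta^km(l)\,g(n-l),$$
where $P$ is a polynomial of degree less than $k$. The sum is $O(1)$, so $P(R\,\cdot)$ has bounded coefficients.

Replace $n$ by $R\xi$ on the right. Since $g^{(k)}$ has compact support, the resulting function $f_j(\xi)$ is bounded in $W^{k,1}(0,3)$. Therefore $|\widehat{\eta f_j}(y)|\lesssim(1+|y|)^{-k}$ and $\|\eta f_j\|_{H^s}\lesssim1$. For the finitely many small $j$, use polynomial interpolation. The required extension to $\xi>0$ is $\sum_{j\ge0}(\eta f_j)(2^{-j}\xi)$.

Finally, $e(t)+1<(D+1)/2$ whenever $t<\frac12$. So $k\ge(D+1)/2$ suffices for all $1<p<\infty$.

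**Proof of (c).** We have $S_n^\delta=T_{m_n}$, where
$$m_n(\xi)=\frac{g(n-\xi)}{g(n)},\qquad g(y)=(1-\zeta(2y+2))\frac{\Gamma(y+\delta+1)}{\Gamma(y+1)} .$$
Here $g$ vanishes for $y\le-\frac12$, and $|g^{(i)}(y)|\lesssim(1+|y|)^{\delta-i}$. Let $s<\delta+\frac12$.

For $2^j\le n/4$ we get $\|\eta\cdot(m_n(2^j\cdot)-1)\|_{H^s}\lesssim2^j/n$. For $2^j\sim n$, split $g$ smoothly into pieces with $1+|y|\sim2^i\lesssim n$. Each piece contributes $O((2^i/n)^{\delta+1/2-s})$ to $\|\eta\,m_n(2^j\cdot)\|_{H^s}$. For larger $j$ this function vanishes. In particular,
$$\sup_n\|m_n\|_{(s)}<\infty\qquad(s<\delta+\tfrac12).\tag{17}$$

If $\delta>e(t)$, take $s>e(t)+\frac12$ as well. For $n\geq4$ let $J$ be the largest integer with $2^J\le n/4$. Then
$$S_n^\delta=T_{\zeta(2^{-J}\cdot)}+\sum_{0\le j\le J}T_{\eta(2^{-j}\cdot)(m_n-1)}+\sum_{j>J}T_{\eta(2^{-j}\cdot)m_n},$$
which is uniformly bounded on $L^p$ by (6) and (16). ∎

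## 6. Theorem 2: sufficiency

Since $\tau_{\pi-\theta}f(x)=\tau_\theta f(-x)$, it suffices to bound $\sup_{k\ge0}N_kf$, where
$$N_kf=\sup_{2^{-k}\le\theta\le2^{1-k}}|\tau_\theta f| .$$
Let $\Pi_{k,i}$ be the spectral projection of $2^{-k}A$ onto $[0,1)$ for $i=0$, and onto $[2^{i-1},2^i)$ for $i\ge1$. From (5) and the inequality $\sup_I|F|^2\le|I|^{-1}\int_I|F|^2+2\int_I|FF'|$ we get
$$\|N_k\Pi_{k,i}f\|_2\lesssim2^{i(1/2-\lambda)}\|\Pi_{k,i}f\|_2.\tag{18}$$

**The $L^2$ bound.** By the remark after (7), $\sup_kN_k\Phi_kf(x)\lesssim\sum_{g\in G}Mf(gx)$, where $M$ is the Hardy–Littlewood maximal operator of $\mu$. Since $\lambda>\frac12$ and $|1-\Phi(\xi)|\lesssim\min(1,|\xi|)$,
$$\Big(\sum_k\|N_k(I-\Phi_k)f\|_2^2\Big)^{1/2}\lesssim\sum_i2^{i(1/2-\lambda)}\Big(\sum_k\|\Pi_{k,i}(I-\Phi_k)f\|_2^2\Big)^{1/2}\lesssim\|f\|_2 .$$
So $\tau_*$ is bounded on $L^2$.

**Weak type.** Let $1\le p<2$ with $p>p_0$, and let $t=\frac1p-\frac12$. The condition $p>p_0$ says exactly that $\epsilon=\lambda-\frac12-Dt>0$. By (1), (4) and interpolation,
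$$\|\Pi_{k,i}\mathbf 1_{c(x,2^{-k})}\|_{p\to2}\lesssim V(x,2^{-k})^{-t}\,2^{iDt}.$$
Together with (14) and (18), this gives for $l\ge0$
$$\|N_k(I-\Phi_{k+l})\|_{p\to p}\lesssim\omega_l:=\sum_{i\ge0}2^{-\epsilon i}\min(1,2^{i-l}),\qquad\text{and }\ \sum_l\omega_l<\infty .$$

Apply Lemma 7. The $L^2$ bound handles $g$. For $k>k'$, the function $N_k(I-\Phi_{k'})b_{k'}$ vanishes outside $X$. So outside $X$,
$$\sup_kN_k(f-g)\le\sum_{l\ge0}\Big(\sum_k\big(N_k(I-\Phi_{k+l})b_{k+l}\big)^p\Big)^{1/p}.$$
The right side has $L^p$ norm $\lesssim\sum_l\omega_l$. This proves weak type $(p,p)$.

The case $p=1$ is included exactly when $p_0<1$, that is, when $\gamma-\gamma_1>1$. Since $p_0<2$, interpolation with $L^\infty$ gives strong type for all $p>\max(1,p_0)$. ∎

## 7. Necessity

### Transplantation

Let $\mathcal B=-\partial_y^2-\frac{D-1}y\partial_y$ and $\mathcal L^p=L^p((0,\infty),y^{D-1}dy)$. Write $j_a(y)=\Gamma(a+1)(2/y)^aJ_a(y)$. The Hankel transform $g\mapsto\tilde g$, with kernel $j_{D/2-1}(y\xi)$, diagonalises $\mathcal B$ and preserves the even Schwartz functions.

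**Lemma 8.** Let $1\le p\le2$ and $F_1,\dots,F_N\in C_0[0,\infty)$. Suppose that $\|U_{n,i}-F_i(A/n)\|_{2\to2}\to0$, and that $\|\max_i|U_{n,i}f|\|_p\le C_1\|f\|_p$ for all $n$ and all smooth $G$-invariant $f$. Then every even Schwartz function $g$ satisfies
$$\big\|\max_i|F_i(\sqrt{\mathcal B})g|\big\|_{\mathcal L^p}\le C_1\|g\|_{\mathcal L^p}.$$

*Proof.* Choose $z$ with $2\lambda_z+1=D$. Fix $r$ so small that $c(z,r)$ is good and the caps of radius $3r$ about distinct points of $Gz$ are disjoint. Let $\theta=d_G(\cdot,z)$ and $\mathcal J_ng=\zeta(\theta/r)g(n\theta)$.

In polar coordinates, for every $g\in\mathcal L^p$,
$$n^D\|\mathcal J_ng\|_p^p\lesssim\|g\|_{\mathcal L^p}^p,\qquad n^D\|\mathcal J_ng\|_p^p\to c_0\|g\|_{\mathcal L^p}^p,\tag{19}$$
where $c_0>0$. For a smooth function $f$ of $\theta$ supported in $B(z,2r)$, (2) gives
$$Lf=-f''-\frac{D-1}\theta f'+O(|f'|+|f|).$$
Hence $\|n^{-2}L\mathcal J_ng-\mathcal J_n\mathcal Bg\|_2=o(n^{-D/2})$ for even Schwartz $g$.

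Apply this to $(1+\mathcal B)^{-1}g$, and then apply the contraction $(1+n^{-2}L)^{-1}$. We obtain
$$\|F(A/n)\mathcal J_ng-\mathcal J_nF(\sqrt{\mathcal B})g\|_2=o(n^{-D/2})$$
for $F(\xi)=(1+\xi^2)^{-1}$. Iteration extends this to powers of $F$. The Stone–Weierstrass theorem and (19) extend it to all $F\in C_0[0,\infty)$.

For fixed $b$, Hölder's inequality shows that these errors, and those from replacing $F_i(A/n)$ by $U_{n,i}$, are $o(n^{-D/p})$ in $L^p(B(z,b/n))$. Apply the hypothesis to $\mathcal J_ng$, let $n\to\infty$ using (19), and then let $b\to\infty$. ∎

### Theorem 1

By duality let $p\le2$. Suppose the $S_n^\delta$, $\delta>0$, are uniformly bounded on $L^p$. Lemma 8 applies with $F(\xi)=(1-\xi)_+^\delta$. Choose an even $\tilde g\in C_c^\infty(\mathbb R\setminus\{0\})$ equal to $(1+|\xi|)^\delta$ near $\pm1$.

Then $F(|\xi|)\tilde g(\xi)$ differs from $(1-\xi^2)_+^\delta$ by an even test function. By Sonine's integral, $F(\sqrt{\mathcal B})g$ is a nonzero multiple of $j_{D/2+\delta}$ plus a Schwartz function. This lies in $\mathcal L^p$ only if $p(\frac{D+1}2+\delta)>D$, that is, $\delta>Dt-\frac12$. This proves the necessity in (c).

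Now let $t\ge t_*$, so that $\delta_0=Dt-\frac12>0$. By (17), the means of order $\delta_0$ disprove the estimate in (a) for every $s<Dt$.

Their symbols decrease from $1$ to $0$, so they also disprove (b) for $k=1$. For $2\le k\le Dt+\frac12$, use the means of order $k-1\le\delta_0$. Their symbols have a single nonzero $k$-th difference, located at $n$ and of size $\sim n^{1-k}$. So they satisfy $(M_k)$ up to a uniform constant.

Letting $t\to\frac12$ gives the last assertion of (b). ∎

### Theorem 2

Suppose $\tau_*$ is bounded on $L^p$, with $p\le2$. The Mehler–Heine formula and (5) give $\|\tau_{\rho/n}-j_{\lambda-1/2}(\rho A/n)\|_{2\to2}\to0$ for each $\rho>0$. By Lemma 8 and monotone convergence,
$$\sup_{\rho>0}|j_{\lambda-1/2}(\rho\sqrt{\mathcal B})g|\in\mathcal L^p .$$
Take a nonzero even test function $\tilde g\ge0$ supported close to $\pm1$. At the point $y$ choose $\rho=y+b$, where $b=(\gamma-\gamma_1)\pi/2$. Bessel asymptotics and the Riemann–Lebesgue lemma give, as $y\to\infty$,
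$$\int_0^\infty\tilde g(\xi)\,j_{\lambda-\frac12}(\rho\xi)\,j_{\frac D2-1}(y\xi)\,\xi^{D-1}d\xi=c\,y^{-\lambda-\frac{D-1}2}\Big(\int_0^\infty\tilde g(\xi)\,\xi^{\frac{D-1}2-\lambda}\cos(b(\xi-1))\,d\xi+o(1)\Big).$$
Here $c>0$, and the last integral is positive. Hence $p(\lambda+\frac{D-1}2)>D$, which is $p>p_0$.

If $\gamma-\gamma_1<1$, then $p_0>1$, and weak type $(1,1)$ would contradict this by interpolation. ∎

### Theorem 3

Let $a_n=\sup\{[Y]_t:Y\in\mathcal H_n,\ \|Y\|_2=1\}$. We must show $a_n\gtrsim n^{e(t)}$.

For $Y\in\mathcal H_n$, the Dunkl operators $\mathcal D_i$ satisfy, on the sphere,
$$\sum_ix_i\mathcal D_iY=nY+\sum_{v\in\mathcal R_+}\kappa_v(Y-Y\circ\sigma_v),\qquad\mathcal D_iY=2\nu_nP_{n-1}(x_iY).$$
The second identity holds because $x_iY-|x|^2\mathcal D_iY/(2\nu_n)$ is h-harmonic. It follows that
$$a_n\lesssim a_{n-1}\qquad\text{for large }n.\tag{20}$$

We make two choices of a point $z$, an h-harmonic $Y$ of degree $n$ for $\mathcal R_z$, a set $\Omega$ and a number $\beta$. In each case $c(z,r)$ is a fixed good cap.

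1. Take $z$ with $2\lambda_z+1=D$. Let
$$Y=n^{\lambda_z}\frac{C_n^{\lambda_z}(\langle x,z\rangle)}{C_n^{\lambda_z}(1)},\qquad\Omega=c\big(z,\tfrac1{2n}\big),\qquad\beta=n^{-1/2}.$$
Then $\mu(\Omega)\sim n^{-D}$, and $Y\ge n^{\lambda_z}/2$ on $\Omega$ by Bernstein's inequality.

2. Take a plane $W$ attaining $\gamma_2$, and coordinates $x=(x_1,x_2,x')$ with $W=\{x'=0\}$. Choose $z\in W\cap S^d$ with $\mathcal R_z=\mathcal R\cap W^\perp$. Let
$$Y=n^{(E-1)/4}(x_1+ix_2)^n,\qquad\Omega=c(z,r)\cap\{|x'|\le n^{-1/2}\},\qquad\beta=1.$$
Then $\mu(\Omega)\sim n^{-(E-1)/2}$.

Put $\ell(f)=\mu(\Omega)^{-1/2}\int_\Omega|f|\,d\mu$, so that $\ell(f)\le\|f\|_2$. Let $u=\phi Y$, with $\phi$ as in Lemma 4. In both cases $\|Y\|_{L^2(\mu_z)}\sim1$ and $\ell(u)\gtrsim\beta$.

The terms of $(L-L_z)u$ have bounded coefficients wherever they are nonzero. So (11), together with (3) for $L_z$, gives $\|(L-\nu_n^2)u\|_2\lesssim n$. Hence
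$$\sum_l(1+|l-n|)^2\|P_lu\|_2^2\lesssim1 .$$

Let $b_l$ be the supremum of $\ell$ on the unit ball of $\mathcal H_l$. For $l\le2n$ we have $b_l\lesssim\beta$. In the first case this follows from the $L^\infty$ bound already proved, and in the second it is trivial. For fixed $M$ and large $n$, Cauchy–Schwarz gives
$$\beta\lesssim\ell(u)\lesssim\max_{|l-n|\le M}b_l+M^{-1/2}\beta+n^{-1},$$
with constants independent of $M$.

Fix $M$ large. Then some $l$ with $|l-n|\le M$ satisfies $a_l\ge b_l\,\mu(\Omega)^{-t}\gtrsim\beta\mu(\Omega)^{-t}$. By (20), $a_{n-M}\gtrsim\beta\mu(\Omega)^{-t}$. The two choices give the lower bounds $n^{Dt-1/2}$ and $n^{(E-1)t/2}$. ∎

## 8. The ball and the simplex

Theorem 1, including its sharpness, also holds for the ball weights of [DX1] and for the Jacobi weight on the simplex.

Expansions on the ball are h-harmonic expansions, for $G\times\mathbb Z_2$, of functions even in $x_{d+1}$. Jacobi expansions on the simplex are h-harmonic expansions of $\mathbb Z_2^{d+1}$-invariant functions, with degree $n$ corresponding to degree $2n$. For the simplex one therefore applies the arguments above to $m(\cdot/2)$. The counterexamples remain valid because Lemma 8 uses only invariant functions.

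For example, Lebesgue measure on the triangle has $D=4$ and $E=3$. The sharp range for Cesàro summability grows from $|1/p-1/2|\ge1/5$ in [DX2] to $|1/p-1/2|\ge1/6$.
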